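\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}

\title{Integrable Laurent Phenomenon Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study recurrences $x_{m+n}x_m=P(x_{m+1},\dots,x_{m+n-1})$ of arbitrary order with the Laurent property. Outside the monomial and bilinear cases, we find all those of zero algebraic entropy. They form seven explicit families, and each of them satisfies a linear recurrence whose coefficients are conserved quantities. We also prove that when $P$ has a constant or linear term, the Laurent property is equivalent to singularity confinement, is invariant under time reversal, and can be decided from an explicit number of terms.
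\end{abstract}

\maketitle

\section{Introduction}

This paper asks which recurrences
\begin{equation}\label{rec}
x_mx_{m+n}=P(x_{m+1},\dots,x_{m+n-1}),
\end{equation}
with $P$ a nonzero complex polynomial, have the Laurent property and are integrable. Integrability is understood in the sense of Bellon and Viallet \cite{BV}: the degree of $x_m$ grows subexponentially. The oldest examples are \emph{bilinear}, meaning that $P=\sum\alpha_ix_ix_{n-i}$. They include the Somos-4 and Gale--Robinson recurrences. Examples of a second kind have terms of lower degree, as in Dana Scott's recurrence
\[x_mx_{m+4}=x_{m+1}x_{m+3}+x_{m+2}.\]

Fomin and Zelevinsky \cite{FZ} gave a sufficient condition for the Laurent property. Fordy and Marsh \cite{FM} classified the binomials $P$ that come from period 1 quivers, and Fordy and Hone \cite{FH} gave a partly conjectural classification of the integrable ones. Alman, Cuenca and Huang \cite{ACH} replaced quivers by the Laurent phenomenon algebras of Lam and Pylyavskyy \cite{LP}. They classified period 1 seeds for $n\le3$ and for mutual binomials, and found many further families. Several families of the second kind have since been linearized, one at a time \cite{HH,HW,HP}. See \cite{Can} for recent degree computations.

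These works leave two questions open. The first is whether the known integrable examples are all there are. The second is how to recognize the Laurent property, since a period 1 seed is sufficient for it but not necessary \cite[\S2]{ACH}. A necessary and sufficient condition is known for $n=2$; see \cite[\S3]{ACH} and \cite{Ho}.

We answer the first question for all $P$ that are not bilinear, and the second for all $P$ with a constant or linear term. The order is arbitrary, and we do not assume that $P$ is irreducible, has positive coefficients, or generates a seed. The classification produces recurrences that we have not seen elsewhere, such as
\[x_mx_{m+5}=(x_{m+1}+1)(x_{m+4}+1)+C(x_{m+2}+x_{m+3}).\]
We do not classify the bilinear recurrences or those of positive entropy.

Section 2 introduces the valuations that we use, and Section 3 states the results. Section 4 proves the test for the Laurent property. Sections 5 and 6 show that our list is complete. Section 7 shows that its members have the Laurent property, and Section 8 linearizes them.

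\section{Recurrences and their singularities}

\subsection{Basic notions}
Let $K=\C(x_0,\dots,x_{n-1})$. Equation \eqref{rec} defines $x_m\in K$ for all $m\in\Z$, and $x_m\mapsto x_{m+1}$ extends to an automorphism $\sigma$ of $K$. Put $R_m=\C[x_m^{\pm1},\dots,x_{m+n-1}^{\pm1}]$. We say that $P$
\begin{itemize}
\item is \emph{Laurent} if $x_m\in R_0$ for all $m\ge0$;
\item has \emph{zero entropy} if $\log\deg x_m=o(m)$ as $m\to\infty$;
\item is \emph{linearizable} if $(x_m)$ satisfies a linear recurrence whose coefficients lie in $K$ and do not depend on $m$.
\end{itemize}
In the last case the monic relation of least order is unique. Its coefficients are therefore fixed by $\sigma$, that is, they are conserved quantities.

Following \cite{ACH}, the \emph{reflection} of $P$ is $P(x_{n-1},\dots,x_1)$, and the \emph{$k$-expansion} of $P$ is $P(x_k,\dots,x_{(n-1)k})$, of order $kn$. An expansion consists of $k$ interleaved copies of one recurrence, so it preserves all three properties in both directions. We call $P$ \emph{primitive} if it is not a $k$-expansion with $k>1$. Reflection reverses time. It preserves zero entropy, because $\deg\varphi^{-1}\le(\deg\varphi)^{n-1}$ for a birational map $\varphi$ of $\mathbb P^n$.

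\subsection{The tropical recurrence}
For $u\in\R^n$, let $|\cdot|_u$ be the absolute value on $K$ for which $\log|G|_u$, for $G\in R_0$, is the maximum of $\langle u,e\rangle$ over the exponents $e$ of $G$. The numbers $d_m=\log|x_m|_u$ satisfy
\begin{equation}\label{trop}
d_m+d_{m+n}=\max_e\sum_ie_id_{m+i},
\end{equation}
where $e$ runs over the exponents of $P$. Indeed, if the coordinates of $u$ are independent over $\Q$, then by induction so are any $n$ consecutive $d_m$, and no cancellation occurs. The general case follows by continuity. We write $T$ for the shift operator on sequences.

\subsection{Singularities}
A \emph{singularity} of $P$ is the valuation $v$ of $K$ given by an irreducible factor of $P(x_1,\dots,x_{n-1})$ in $R_0$. Put $w_m=v(x_m)$ and $W_m=(w_m,\dots,w_{m+n-1})$. Thus $W_0=0$ and $w_n>0$. We call $v$ \emph{confined} if there is $m>0$ with $W_m=0$ and $w_0,\dots,w_m\ge0$.

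The next lemma describes $v$ in every chart $R_m$. This description of divisors by toric weights and a hypersurface is familiar from the geometry of cluster varieties \cite{GHK}.

\begin{lem}\label{shape}
Grade $R_m$ by the weights $W_m$. There is an irreducible $f_m\in R_m$, homogeneous of weight zero, such that
\[v\Big(\sum_jG_j\Big)=\min_j\big(j+\ord_{f_m}G_j\big)\]
whenever each $G_j$ is homogeneous of weight $j$.
\end{lem}

\begin{proof}
Up to sign, the form $\Omega=d\log x_m\wedge\dots\wedge d\log x_{m+n-1}$ does not depend on $m$. It has neither a zero nor a pole at $v$.

We use the following standard fact \cite[\S5]{JM}. Let $g_1,\dots,g_r$ be regular parameters at the centre of a divisorial valuation $v$ on a smooth variety. Then the log discrepancy of $v$ is at least $\sum v(g_i)$, with equality only if $v$ is monomial in the $g_i$.

If $W_m=0$, then $v$ has log discrepancy $1$ on the torus, so its centre is a divisor $f_m=0$. Otherwise choose monomial coordinates $t,z_1,\dots,z_{n-1}$ with $v(t)>0$ and $v(z_i)=0$. On $\C\times(\C^*)^{n-1}$ the log discrepancy of $v$ is $1+v(t)$. Hence the centre is not all of $\{t=0\}$, and it has codimension at most two. So it is given by $t=f_m(z)=0$, with $v(f_m)=1$ and $v$ monomial in $t,f_m$.
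\end{proof}

\begin{lem}\label{conf}
If all singularities of $P$ are confined, then $P$ is Laurent, and all singularities of its reflection are confined.
\end{lem}

\begin{proof}
If $W_m=0$ and $w_{m+n}\neq0$, then $f_m$ divides $P(x_{m+1},\dots,x_{m+n-1})$, so $v$ is a shift of a singularity. Applying this repeatedly gives $w_m\ge0$ for all $m\ge0$ and all $v$. Now $x_{m-1}\in R_0$ implies $x_m\in R_1\subset R_0[1/P]$, and then $x_m\in R_0$. So $P$ is Laurent.

Let $m>0$ be minimal with $W_m=0$. Then $w_{m-1}\ne0$, so $f_m$ divides $P(x_m,\dots,x_{m+n-2})$. Thus $v$, read backwards from $R_m$, is a confined singularity of the reflection. It determines $v$, by running back to the first zero window. The two polynomials have equally many singularities, so every singularity of the reflection arises this way.
\end{proof}

\section{Statements of results}

\subsection{Classification theorem}

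\begin{thm}\label{main}
Suppose that $P$ is neither a monomial nor bilinear. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $P$ is Laurent and has zero entropy.
\item $P$ is Laurent and linearizable.
\item $P$ is Laurent, $\deg P\le2$, and every quadratic monomial of $P$ has the form $x_ix_{n-i}$.
\item $P$ is an expansion of one of the following, where $A\ne0$.
\end{enumerate}
\begin{enumerate}[\rm(1)]
\item $Ax_1+A^2$ with $n=2$, or $Ax_1+Bx_2+AB$ with $n=3$ and $B=\pm A$.
\item $\pm x_kx_{n-k}+A$, for $0<k<n$.
\item $x_kx_{n-k}+Ax_{n/2}$, for $0<k<n$ and $n$ even.
\item $x_{2k}x_{n-2k}+A(x_k\pm x_{n-k})$, for $0<2k<n$.
\item $\mu^{n-1}x_1x_{n-1}+A\sum_{i=1}^{n-1}\mu^ix_i+B$, where $n\ge2$, $\mu^{2n-2}=1$, and $B=0$ unless $\mu=1$.
\item $(x_1+A)(x_{n-1}+A)$, for $n\ge3$.
\item $(x_1+A)(x_3+A)+Cx_2$ with $n=4$, or $(x_1+A)(x_4+A)+C(x_2+x_3)$ with $n=5$, for any $C$.
\end{enumerate}
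\end{thm}

\begin{rem}
Family (1) consists of the classical recurrences of periods $5$ and $8$; see \cite{CL}. With positive signs, families (2) and (3) come from quivers \cite{FM}, and (4) is the Little Pi family of \cite{ACH}. For $\mu=1$, family (5) is the extreme family of \cite{ACH,HW}. Some of the signed versions with $n\le3$ appear in \cite{ACH}. We have not found the other twisted versions, or families (6) and (7) in general, in the literature.
\end{rem}

The following was conjectured in \cite[\S3.1]{ACH}.

\begin{cor}
The only linear polynomial with positive coefficients that generates a period 1 seed is $x_{n/2}+1$, with $n$ even.
\end{cor}

\begin{proof}
Such a polynomial is Laurent, is not a monomial, and is irreducible over $\Z$. By (1) it is an expansion of $x_1+1$ or of $x_1+x_2+1$. The second does not generate a period 1 seed \cite[\S2]{ACH}, and the same computation applies to its expansions.
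\end{proof}

\subsection{A test for the Laurent property}

\begin{thm}\label{test}
Let $P$ have degree $D\ge1$ and a nonzero constant or linear term. Put $N_0=3n^2\big(D(2^nD+1)^n+2\big)$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $P$ is Laurent.
\item $x_m\in R_0$ for $0\le m\le N_0$.
\item Every singularity of $P$ is confined.
\item The reflection of $P$ is Laurent.
\end{enumerate}
In particular, the Laurent property is decidable for such $P$ with algebraic coefficients.
\end{thm}

\begin{rem}
The hypothesis cannot be dropped. Take $n=3$ and $P=x_2^2(1+x_2)$. By induction every $x_{m+1}/x_m$ with $m\ge0$ lies in $R_0$, so $P$ is Laurent. For its reflection, $x_6$ has a pole along $x_1=-1$.
\end{rem}

\section{A finite test for the Laurent property}

The following lemma is used again in Section 5, with $F\ne P$. The degree of a Laurent polynomial $F$ means here its total degree after clearing denominators.

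\begin{lem}\label{finite}
Let $v$ be a singularity of an arbitrary $P$, and let $0<i<k\le n$. Let $F(x_0,\dots,x_{n-1})$ be a Laurent polynomial of degree $D\geq1$ that contains the monomial $1$ or the monomial $x_i$. Define $N_0$ as in Theorem \ref{test}. Suppose that
\[w_m\ge0,\qquad w_m+w_{m+k}\le v(\sigma^mF)\qquad(0\le m\le N_0).\]
Then $W_m=0$ for some $m$ with $n<m\le N_0$.
\end{lem}

\begin{proof}
Let $c_m\le D$ be the multiplicity of $f_m$ in the component of $\sigma^mF$ of lowest weight. By Lemma \ref{shape},
\[w_{m+i}\ge w_m+w_{m+k}-c_m .\]
Let $n^2\le j\le N_0-n^2$, and let $c^*$ be the largest $c_m$ with $|m-j|\le n^2$. Iterating the inequality $k$ times gives
\[w_j\ge\sum_{s=0}^k\binom ks w_{j+k(s-i)}-2^kc^*\ge\binom ki w_j-2^kc^* .\]
Since $\binom ki\ge2$, we get
\begin{equation}\label{wb}
w_j\le2^nc^*\le2^nD.
\end{equation}

Put $M=D(2^nD+1)^n$. The range $[n^2,N_0-2n^2]$ contains $M+1$ disjoint intervals of $3n^2$ integers. If $c_m$ vanishes on one of them, then \eqref{wb} gives a zero window there, and we are done.

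Otherwise there are $M+1$ indices $m$ in this range with $c_m>0$. For these, $W_m$ takes at most $(2^nD+1)^n$ values. Given $W_m$, the polynomial $\sigma^{-m}f_m$ is one of at most $D$ factors of a fixed component of $F$. So two indices $m<m'$ give the same pair $(W_m,\sigma^{-m}f_m)$. By Lemma \ref{shape}, $v\circ\sigma^m=v\circ\sigma^{m'}$. Hence $W_{m'-m}=W_0=0$, and $m'-m>n$ because $w_n>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{test}]
Clearly (i) implies (ii). Lemma \ref{finite} with $F=P$ and $k=n$ shows that (ii) implies (iii). By Lemma \ref{conf}, (iii) implies (i) and (iv). Finally, the same implications for the reflection show that (iv) implies (i).
\end{proof}

\section{Reduction to one quadratic term}

Our first proposition does not need the Laurent property. It gives (i)$\Rightarrow$(iii) in Theorem \ref{main}.

\begin{prop}\label{ent}
If $P$ has zero entropy, then $\deg P\le2$, and every quadratic monomial of $P$ has the form $x_ix_{n-i}$.
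\end{prop}

\begin{proof}
For an exponent $e$ of $P$, put $\chi(t)=1+t^n-\sum e_it^i$. By \eqref{trop}, $\chi(T)d\ge0$ for every $u$. Suppose that $\chi(t_0)=0$ with $t_0>1$. Since $d_m$ grows subexponentially, the series $\sum_{m\ge0}t_0^{-m}(\chi(T)d)_m$ converges absolutely and can be rearranged. The coefficient of $d_j$ vanishes for $j\ge n$, and that of $d_0$ is $1$. So a nonzero linear form in $u=(d_0,\dots,d_{n-1})$ is nonnegative on $\R^n$, which is absurd.

By reflection, $\chi$ has no root in $(0,1)$ either. Hence $\chi\ge0$ on $(0,\infty)$. The inequality $\chi(1)\ge0$ says $\sum e_i\le2$. If equality holds, then $\chi'(1)=0$, which says $\sum ie_i=n$.
\end{proof}

From now until the end of Section 6, assume (iii) of Theorem \ref{main}, and write
\[P=Q+\ell+\gamma,\qquad Q=\sum\alpha_ix_ix_{n-i},\qquad \ell=\sum_{i\in I}\beta_ix_i .\]
Here $I=\{i:\beta_i\ne0\}$ and $(\ell,\gamma)\ne(0,0)$. Put $p=\min I$ and $q=\max I$ if $I\neq\emptyset$. By Theorem \ref{test}, we may replace $P$ by its reflection at any time.

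\begin{prop}\label{one}
The form $Q$ has at most one term.
\end{prop}

\begin{proof}
Suppose not. If $I\neq\emptyset$, reflect so that $p+q\le n$. Grade $R_0$ by total degree, and also by the weight $\wt x_j=j$.

Let $y_m,z_m,z'_m\in R_0$ be the components of $x_m$ of degrees $1,0,-1$. By induction $y_m$ is the top component. The sequence $y$ solves the recurrence with right side $Q$, and $y_m$ is homogeneous of weight $m$. The other two sequences vanish for $0\le m<n$. With constants $c_i$, they satisfy
\begin{align*}
y_mz_{m+n}&=\ell_m(y)+\sum_{i=1}^nc_iy_{m+i}z_{m+n-i},\\
y_mz'_{m+n}&=\gamma+\ell_m(z)+Q_m(z)-z_mz_{m+n}+\sum_{i=1}^nc_iy_{m+i}z'_{m+n-i},
\end{align*}
where the subscript $m$ on $\ell$ and $Q$ shifts all indices by $m$. If $\ell=0$ then $z=0$. Otherwise, by induction, the part of $z_{m+n}$ of lowest weight is $\beta_py_{m+p}/y_m$, of weight $p$.

If $\gamma\ne0$, a second induction shows that the part of $z'_{m+n}$ of lowest weight is $\gamma/y_m$. Then $y_n=Q/x_0$ is a unit of $R_0$, a contradiction.

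If $\gamma=0$, the same induction shows that all weights in $z'_{m+n}$ are at least $p-m$. For $m=j+n-p$ with $j\ge0$, the part of that weight is
\begin{equation}\label{low}
\beta_p\,\frac{F(y_j,\dots,y_{j+n-1})}{y_jy_{j+n-p}},\qquad F=x_0\sum_{i\in I}\beta_i\frac{x_i}{x_{i-p}} .
\end{equation}
So \eqref{low} lies in $R_0$. If $2p=n$, then $F=\beta_px_p$, and again $y_n$ is a unit.

Otherwise $p<n-p$. Let $v$ be a singularity of the recurrence with right side $Q$. Lemma \ref{finite} applies to $v$ and $F$, with $i=p$ and $k=n-p$, and gives a zero window after time $n$. But $y_{m+p}/y_m\in R_0$ for all $m\ge0$, so $w_{n+jp}\ge w_n>0$ for all $j\geq0$. This is a contradiction.
\end{proof}

\section{Classification of recurrences with at most one quadratic term}\label{class}

We now prove (iii)$\Rightarrow$(iv). The list in (iv) is closed under reflection, and we may assume that $P$ is primitive. By Proposition \ref{one},
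\[P=\alpha x_ax_b+\ell+\gamma,\qquad a\le b,\quad a+b=n.\]

Fix a singularity, and let $X_j$ be the residue of $x_{n+j}$. Then $(X_{1-n},\dots,X_{-1})$ is the generic point of a component of $\{P=0\}$ in the torus, and $X_0=0$. Write $P_j=P(X_{j+1},\dots,X_{j+n-1})$. We have $X_{j+n}=P_j/X_j$ for $-n<j<0$. Since $x_{2n}\in R_0$,
\begin{equation}\tag{C}
P_0=0 .
\end{equation}
Except in order two, this one condition will suffice. Put $L_j=\gamma+\sum\beta_iX_{j+i}$.

\subsection{Linear polynomials}
Let $\alpha=0$, and reflect so that $p+q\le n$.

If $I=\{p\}$, then $X_{p-n}=-\gamma/\beta_p$, and (C) says that $X_p=(\beta_pX_{2p-n}+\gamma)/X_{p-n}$ is the same constant. This forces $2p=n$ and $\gamma=\beta_p^2$.

Let $|I|\ge2$, and put $t_i=X_{i-n}$. Each $X_i$ with $i>0$ has degree at most $0$ in the $t$'s. The part of (C) of degree zero says that
\[\gamma+\sum_{i\in I}\beta_i\frac{\Lambda_i}{t_i}=0\quad\text{on }\ell(t)=0,\qquad\text{where }\Lambda_i=\sum_{j<n-i}\beta_jt_{i+j}.\]
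Suppose there is $i\in I$ with $p<i<q$. There is no pole along $t_i=0$, so $\Lambda_i$ is a linear combination of $t_i$ and $\ell(t)$. This is impossible, since $\Lambda_i$ contains $t_{i+p}$ but not $t_p$.

So $I=\{p,q\}$. The variable $t_{2p}$ occurs only in $\Lambda_p$, which forces $q=2p$. The remaining terms give $\gamma=\beta_p^3/\beta_q$ and $n\le4p$. If $n>3p$, they also give $\beta_p=\beta_q$.

If $3p<n\le4p$, rescale the sequence so that $P=x_p+x_{2p}+1$. Then
\[P_0=t_{3p}/t_p+(t_{3p}+X_{4p-n}+1)/t_{2p}.\]
For $n=4p$ this is nonzero. For $n<4p$ it has a pole along $t_{4p-n}=0$. So $n=3$ and $p=1$. With $t=X_{-1}$, condition (C) now reads
\[\beta_1(\beta_1t+\beta_2^2)(\beta_1t+\gamma)=\gamma(t+\beta_2)(\beta_2t+\gamma).\]
Hence $\gamma=\beta_1\beta_2$ and $\beta_1^2=\beta_2^2$. We have obtained family (1).

\subsection{Small supports}\label{small}
From now on $\alpha\ne0$. We have $L_{-n}=-\alpha X_{-a}X_{-b}$, $L_{-a}=X_{-a}X_b$ and $L_{-b}=X_{-b}X_a$. So (C) is equivalent to
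\begin{equation}\label{det}
L_{-n}L_0=\alpha^2L_{-a}L_{-b}.
\end{equation}
If $I=\emptyset$, this gives $\alpha=\pm1$, which is family (2).

Let $n=2$ and $P=\alpha x_1^2+\beta x_1+\gamma$. If $\gamma\ne0$, then (C) says that $r\mapsto\gamma/r$ permutes the roots. So $\alpha=1$, or $\alpha=-1$ and $\beta=0$. If $\gamma=0$, then $w_2=w_3=1$, $w_4=0$, and $x_4$ has residue $-\alpha\beta$. Thus $w_5\ge0$ exactly when $\alpha^2=1$, and then $w_5=0$. These polynomials lie in (2) and (5).

Let $a<b$ and $I=\{a\}$, so $P=x_a(\alpha x_b+\beta)+\gamma$. If $\gamma=0$, then $X_b=0$ and $P_0=\beta X_a\ne0$. If $\gamma\ne0$, then
\[X_b=\gamma/X_{-a},\qquad X_a=-(\beta X_{a-b}+\gamma)(\alpha X_{-a}+\beta)/\gamma,\]
and $P_0$ has degree two. So $I\neq\{a\}$, and by reflection $I\ne\{b\}$.

We assume from now on that $n\ge3$ and that $I$ is contained in neither $\{a\}$ nor $\{b\}$.

\subsection{Leading terms}\label{lead}
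Solve $P_{-n}=0$ for $X_{-b}$. The other $X_j$ with $-n<j<0$ are then independent, and we call them the \emph{free variables}. Give each of them degree one. Let $y_j$ be the part of $X_j$ of degree one, and put $\ell_j=\sum\beta_iy_{j+i}$. The formulas below show that $y_j\neq0$ for $0<|j|<n$, except that $y_{\pm b}=0$. They follow by induction on $j$ from
\begin{equation}\label{mono}
y_{j-n}y_j=\alpha y_{j-a}y_{j-b}\qquad(0<j<n,\ j\ne a,b).
\end{equation}
Put $r_k=y_{k-a}/y_{k-n}$ for $0<k<a$.

\begin{lem}\label{supp}
After a reflection if necessary, one of the following holds.
\begin{enumerate}[\rm(A)]
\item $a=1$ and $1,n-1\in I$.
\item $a\notin I$ and $I\subset\{p,p+c,\dots,p+hc=q\}$, where either $c=a<b$, or $c=b$ and $h\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The case $a=b$.} Here $X_{\pm a}$ have degree at most $1/2$. For $0<k<a$, the values of $y_{k-n},y_{k-a},y_k,y_{k+a}$ are $s_k,\ r_ks_k,\ \alpha r_k^2s_k,\ \alpha^3r_k^3s_k$, with independent $r_k,s_k$. By \eqref{det}, the linear forms $\ell_{-n},\ell_{-a},\ell_0$ in the $s_k$ are proportional. The ratio of the coefficients of $s_k$ in the first two is a nonconstant function of $r_k$. So only one $k$ occurs, and $I\subset\{k,a,k+a\}$.

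The lowest power of $r_k$ in \eqref{det} gives $\alpha=1$. Then $\ell_0=r_k\ell_{-a}=r_k^2\ell_{-n}$, and $X_a=-r_kX_{-a}$ to leading order. The part of \eqref{det} of degree $3/2$ is $\beta_a(r_k^2-r_k)X_{-a}\ell_{-n}=0$. So $a\notin I$, and (B) holds.

\emph{The case $a<b$.} Put $s_k=y_{k-b}$ for $0<k<b$ and $s_0=0$, with indices read modulo $b$. The $r_k$ and the $s_k$ are independent. Write $U=\ell_{-n}$ and $V=\ell_{-b}$. Then
\[V=\sum_{k=1}^bc_ks_k,\qquad U=\sum_{k=1}^bc'_ks_{k-a},\]
where $c_k=c_k'=\beta_k$ for $k\ge a$, and
\[c_k=\beta_k+\alpha\beta_{k+b}r_k,\qquad c_k'=\beta_k/r_k+\beta_{k+b}\qquad(k<a).\]
Both forms are nonzero. Since $X_a=L_{-b}/X_{-b}$, we have $y_a=-\alpha y_{-a}V/U$. Hence
\begin{equation}\label{rho}
y_j=\alpha^{1+\lfloor j/a\rfloor}\,r_{j\bmod a}\,y_{j-b}\quad(0<j<n,\ j\ne b),\qquad r_0:=-\frac{s_{b-a}V}{\alpha s_aU}.
\end{equation}
The part of \eqref{det} of degree two is
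\begin{equation}\label{two}
\ell_0/V=\alpha^2\ell_{-a}/U .
\end{equation}
If $I=\{a,b\}$, the left side is constant and the right side is a nonzero multiple of $r_{b\bmod a}$. So $a\mid b$, and (A) holds by primitivity.

Now let $I\not\subset\{a,b\}$. Call a set $\{k,k+b\}$ with $0<k<a$ a \emph{pair}. We claim that $I\setminus\{b\}$ is a pair or lies in one class modulo $a$. We regard $U$ and $V$ as linear forms in the $s_k$ over $\C(r_1,\dots,r_{a-1})$.

First suppose that $V=\mu U$. Then $c_k=\mu c'_{k+a}$ for all $k\not\equiv0$ modulo $b$. So the residues of $I$ modulo $b$ form a union of cosets of $g\Z/b\Z$, where $g=\gcd(a,b)$. Multiply these equations over one such coset. This shows that $\mu^e$ is a constant times $\prod_{k<a}c_k/c'_k$, the product being taken over the coset. Here $e=b/g$, or $e=b/g-1$ for the zero coset. Each factor $c_k/c_k'$ has degree one in $r_k$, counting the degree of the numerator minus that of the denominator. But $e\ge2$ whenever the coset meets $(0,a)$. So it does not meet $(0,a)$. This means that $g=a$ and $I\subset a\Z$.

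Next suppose that $V$ is not proportional to $U$. It is not proportional to $s_a$ either, because $I\not\subset\{a,b\}$. Write $\ell_0=V'+r_0V''$, where $V'=\sum_{a\nmid i}\beta_iy_i$. By \eqref{rho} and \eqref{two}, $V'/V$ has poles only along $U=0$ and $s_a=0$. So $V'=\mu V$. Compare the coefficients of $s_k$.
\begin{itemize}
\item Suppose $I$ contains exactly one element $i$ of $\{k,k+b\}$. Then $\mu$ is a nonzero constant times $r_{i\bmod a}$ if $a\nmid i$, and $\mu=0$ if $a\mid i$.
\item Suppose $I$ contains both and $a\mid b$. Then $\mu$ is a nonconstant function of $r_k$ alone.
\item Suppose $I$ contains both and $a\nmid b$. Then $\mu$ has a pole along $c_k=0$, which no other $k$ can produce.
\end{itemize}
This proves the claim.

By reflection the claim also holds for $I\setminus\{a\}$. A pair contains neither $a$ nor $b$, so $I$ itself is a pair or lies in one class modulo $a$. If $a,b\in I$, then $a\mid b$, and (A) holds by primitivity. Otherwise (B) holds after a reflection.
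\end{proof}

\subsection{Supports in a progression}\label{prog}
Assume (B), so that $p\ne a,b$. Give the free variable $X_j$ weight $j$. For a rational function, let $\wt$ be the weight of its \emph{initial part}, the part of lowest weight.

If $a<b$, the initial part of $y_a$ is $-\alpha y_{-a}y_{p-b}/y_{p-n}$, of weight $0$. So for $j\ne0,\pm b$ we have
\begin{equation}\label{wt}
\wt y_j=j-a\ \text{ if }j\text{ is a positive multiple of }a,\qquad \wt y_j=j\ \text{ otherwise}.
\end{equation}
In each of $\ell_{-n},\ell_{-a},\ell_{-b},\ell_0$, the initial part comes from $i=p$. In particular $X_j\neq0$ for all $j\ne0$. Comparing \eqref{det} with \eqref{mono} for $j=p$ gives $\alpha=1$.

Put
\[\kappa_t=\beta_{p+tc},\qquad u_t=X_{p-n+tc},\qquad u'_t=X_{p-c+tc},\qquad [t,t']=u_tu'_{t'}-u_{t'}u'_t .\]
The elements $u_0,\dots,u_h$ are free variables. The recurrence says that
\[[j,j+1]=M_j:=L_{p-n+jc}\qquad(0\le j\le h).\]
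Hence for $t<t'$,
\[[t,t']=\sum_{t\le j<t'}\frac{u_tu_{t'}}{u_ju_{j+1}}M_j,\]
where $u_{h+1}/u_{h+1}$ is read as $1$ even if $u_{h+1}=0$. Equation \eqref{det} becomes
\begin{equation}\label{next}
\sum_{t,t'=0}^h\kappa_t\kappa_{t'}[t,t'+1]+\gamma(L_{-n}+L_0-L_{-a}-L_{-b})=0.
\end{equation}

Consider the part of \eqref{next} of degree one. That of $M_j$ is
\[\bar M_j=\sum_t\kappa_ty_{e_j+tc},\qquad e_j=2p-n+jc .\]
In the first sum of \eqref{next}, a term containing $\bar M_j$ has weight at least $\wt\bar M_j-jc$. If $c=a<b$, the only term that can attain this bound is
\[T_j=\kappa_0\kappa_ju_0\bar M_j/u_j,\]
and the others exceed it by at least $a$.

By \eqref{wt}, $\wt\bar M_j\ge\min(e_j,0)$. So all terms of the first sum have weight greater than $p-n$. The factor multiplying $\gamma$ has weight exactly $p-n$. Therefore $\gamma=0$.

\emph{The case $h=0$.} Equation \eqref{next} says $X_{2p-n}=0$, that is, $2p=n$. This is family (3).

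\emph{The case $h=1$.} Equation \eqref{next} is equivalent to
\begin{equation}\label{h1}
\kappa_0M_0L_{c-n}+\kappa_1M_1L_{-n}=0,\qquad\text{that is,}\qquad\kappa_0M_0X_c=\kappa_1M_1X_{-c}.
\end{equation}
If $p+q=n$, then $M_0=\kappa_0X_{-c}$ and $M_1=\kappa_1X_c$. So \eqref{h1} says $\kappa_0^2=\kappa_1^2$, which is family (4). If $c=b$ and $p+q\ne n$, then $0<p<a$ and $2p\neq a$. The initial part of the first equation in \eqref{h1} gives $\kappa_0r_p+\kappa_1r_{2p\bmod a}=0$, which is false.

\emph{The remaining cases.} Let $c=a<b$ and $h\ge1$. Note that $e_h=p+q-n$ and $-b<e_h<p<b$.

First suppose that $a\mid e_h$ and $e_h>0$. By \eqref{wt}, the lowest weight in \eqref{next} is $2p-n-a$. It comes from the $T_j$ with $e_j>0$ and $\kappa_j\ne0$. Up to a common factor, their initial parts are $\kappa_jy_{e_j-b}/u_j$. These are distinct monomials in the free variables, and $j=h$ occurs. This is a contradiction.

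In all other cases $\wt\bar M_j\ge e_j$, and we take the part of weight $2p-n$. If $e_h\ne0$, it gives
\[\sum_j\kappa_j\,y_{e_j}/u_j=0.\]
The terms with $e_j<0$ are distinct ratios of free variables, or zero if $e_j=-b$. The terms with $e_j>0$ are $\kappa_jr_ky_{e_j-b}/u_j$, where $k=e_j\bmod a\neq0$, and they are also distinct. So the term $j=h$ can cancel only if $e_h>0$ and, for some $j$ with $e_j<0$,
\[y_{k-a}\,y_{e_h-b}\,u_j=y_{k-n}\,u_h\,y_{e_j}.\]
Comparing indices gives $j=0$, $p=k$ and $q=p+b$. Then $a\mid b$, and $k\equiv2p-n$ gives $a\mid p$. This contradicts $0<k<a$.

Finally let $e_h=0$ and $h\ge2$. The initial part of $y_a$ enters through $\bar M_h$, and we get
\[\kappa_0\sum_{j<h}\kappa_j\frac{y_{(j-h)a}}{u_j}=\kappa_1\kappa_h\frac{y_{-a}u_1}{u_0u_h}.\]
The nonzero monomials here are all distinct, so every term vanishes. This forces $ha=b$ and $\kappa_j=0$ for $0<j<h$. Thus $I$ is a pair, and we are in the case $c=b$, $h=1$.

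\subsection{Supports containing both ends}\label{ends}
Assume (A). Put $N=n-2$, $\xi_j=X_{j+1-n}$ and $\theta_l=\beta_{n-l}$. Let
\[\Lambda^-=\gamma+\sum_{j=1}^N\beta_j\xi_j,\qquad\Lambda^+=\gamma+\sum_{j=1}^N\beta_{j+1}\xi_j .\]
On the component chosen in \S\ref{lead}, the variables $\xi_1,\dots,\xi_N$ are free, and
\[\xi_0=-\frac{\Lambda^+}{\alpha\xi_N+\beta_1},\qquad X_1=-(\alpha\xi_N+\beta_1)\frac{\Lambda^-}{\Lambda^+}.\]
By \eqref{rho}, $\ell_{-1}=r_0\sum_{i\ge2}\beta_i\alpha^iy_{i-n}\ne0$. So $X_j\neq0$ for $j\ne0$. There are three cases.

\emph{Case 1: $\Lambda^+=\mu\Lambda^-$.} Then $\beta_{j+1}=\mu\beta_j$ and $\gamma=\mu\gamma$. Substituting for $X_1$ and $X_{n-1}$ gives
\[\mu X_{-1}P_0=L_{-1}\big((1-\alpha^2)X_{-1}+\beta_1(\mu^{n-1}-\alpha)\big).\]
So (C) holds exactly when $\mu^{n-1}=\alpha=\pm1$. This is family (5).

\emph{Case 2: $\Lambda^+$ is proportional to $\alpha\xi_N+\beta_1$.} Then $P=\alpha(x_1+A)(x_{n-1}+B)$ with $AB\ne0$, and
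\[\xi_{j-1}X_j=\alpha(\xi_j+A)(X_{j-1}+B).\]
Take the component $\xi_0=-A$. If $\alpha\ne1$, then $X_2,\dots,X_{n-1}$ have poles along $\xi_1=0$, so $P_0\ne0$. Hence $\alpha=1$. Now take the component $\xi_N=-B$. If $A\ne B$, then $X_1,\dots,X_{n-1}$ have poles along $\xi_0=0$, so $P_0\ne0$. Hence $A=B$, which is family (6).

\emph{Case 3: neither of these.} This case is preserved by reflection. Now $X_1$ has a pole along $\Lambda^+=0$. For $j\le N$ we have $X_j=c_jX_1$ plus terms regular along that hyperplane, where
\[c_1=1,\qquad\xi_jc_{j+1}=\alpha\xi_{j+1}c_j+G_j^{1},\qquad G_j^{k}:=\sum_{l=0}^{j-1}\theta_{k+l}c_{j-l}.\]
Likewise $\xi_NX_{n-1}=G^1_NX_1$ plus regular terms. If $X_{n-1}$ had a pole, then $\alpha X_1X_{n-1}$ would dominate $P_0$. So $G_N^1=0$ along $\Lambda^+=0$. This excludes $N=1$. For $N\ge2$, eliminating $\xi_N$ gives the identity
\begin{equation}\label{star}
\theta_1G^1_{N-1}+\xi_{N-1}G^2_{N-1}=\alpha c_{N-1}(\Lambda^+-\theta_1\xi_N).
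\end{equation}

For $N=2$, this says $\alpha\gamma=\theta_1^2$ and $\theta_2(1-\alpha)=0$. For $N=3$, use $\xi_1c_2=\alpha\xi_2+\theta_1$ to write it as
\[(\theta_1^2-\alpha\gamma)c_2+\theta_2(1-\alpha)\xi_2c_2+\theta_3(1-\alpha^2)\xi_2+\theta_1(\theta_2-\alpha\theta_3)=0 .\]
All four coefficients must vanish.

For $N\ge4$, specialize $\xi_{N-1}$ in \eqref{star} so that $c_{N-1}=0$. We obtain
\[\alpha\theta_1c_{N-2}G^2_{N-2}=G^1_{N-2}G^3_{N-2}.\]
The functions $c_2,\dots,c_{N-2}$ are algebraically independent, since $c_j$ is a nonconstant function of $\xi_j$. So $c_{N-2}$ divides one of the two factors on the right.
\begin{itemize}
\item If it divides the first, then $\theta_2=0$ and $\theta_{l+1}=\alpha\theta_l$ for $2\le l<N$. So $\theta_2=\dots=\theta_N=0$.
\item If it divides the second, then $\theta_4=\dots=\theta_N=0$ and $\alpha\theta_1\theta_{l+1}=\theta_3\theta_l$ for $1\le l\le N-2$. So either $\theta_2=\dots=\theta_N=0$, or $n=6$ with $\beta_2=0\neq\beta_4$. The latter is impossible, since the same alternative holds for the reflection.
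\end{itemize}
When $\theta_2=\dots=\theta_N=0$, equation \eqref{star} gives $\alpha\gamma=\theta_1^2$.

Using reflection once more, we conclude that $\alpha\gamma=\beta_{n-1}^2=\beta_1^2$. Moreover, either $I=\{1,n-1\}$, or $\alpha=1$ and $n\in\{4,5\}$, with $\beta_2=\beta_3$ if $n=5$.

To fix the signs, let $(\xi_1,\dots,\xi_N)$ tend to $0$ along a generic line. Then $X_1\to-\beta_1$ and $\xi_1X_2\to\gamma-\beta_1\beta_{n-1}$. If this limit is zero, then $\beta_{n-1}=\alpha\beta_1$. If not, $X_j$ has a pole of order $j-1$ for each $j\ge2$, and (C) requires $\alpha X_1+\beta_{n-1}\to0$. So $\beta_{n-1}=\alpha\beta_1$ in both cases, and $\alpha=\pm1$.

If $\alpha=1$, then $P$ lies in (6) or (7). If $\alpha=-1$, we may rescale so that $P=-x_1x_{n-1}-x_1+x_{n-1}-1$. For $n=4$ one finds $X_3=1$ and $P_0=-2X_1\ne0$. For $n\ge5$, the terms $X_2,\dots,X_{n-1}$ have poles along $\xi_1=0$, while $X_1$ restricts to a nonconstant function. So again $P_0\ne0$.

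This completes the proof of (iii)$\Rightarrow$(iv).

\section{The Laurent property of the families}\label{laur}

The recurrences in (1) have periods $5$ and $8$, and computing one period shows that they are Laurent. For the other families we may assume that $P$ is primitive. We may also assume that its parameters are generic, since the Laurent property survives specialization to any nonzero $P$.

Suppose that $P$ is squarefree, that a singularity satisfies (C), and that $X_1,\dots,X_{n-1}\ne0$. Lemma \ref{shape} gives $v(P(x_{n+1},\dots,x_{2n-1}))=1$. Thus $w_{2n}=0$, and $v$ is confined. By Lemma \ref{conf}, it suffices to check these conditions, or to check confinement directly.

\emph{Order two.} This was done in \S\ref{small}.

\emph{Family (2).} Equation \eqref{det} is trivial. We have $X_a=-\alpha X_{-a}$ and $X_b=\gamma/X_{-a}$, and the other $X_j$ with $j>0$ have degree one.

\emph{Families (3), (4) and (5).} The computations of \S\ref{prog} and of Case 1 in \S\ref{ends} show that (C) holds and that no $X_j$ with $j\ne0$ vanishes. The members of (3) and (4) that do not satisfy (B) belong to (5).

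\emph{Family (6).} On the component $\xi_0=-A$ we have $X_j=-(\xi_j+A)$ for $1\le j\le n-1$, with $\xi_{n-1}=0$. So the conditions hold.

On the component $X_{-1}=-A$ we use Lemma \ref{shape}. As long as the window contains a variable $x$ with residue $-A$, the polynomial $f_m$ is $x+A$. It follows that $X_0$ and $X_{n-2}$ are simple zeros, that nothing vanishes between them, and that $X_{n-1}=-A$. The factor $X_{n-1}+A$ then cancels these two zeros in the equations for $X_n$ and $X_{2n-2}$. No other zero occurs, so the singularity is confined.

\emph{Family (7).} Nonvanishing was shown in \S\ref{ends}. Rescale so that $A=1$. For $n=4$ one finds
\[X_2=-\frac{C(X_1+1)}{X_{-3}+1},\qquad X_3+1=\frac{C^2}{X_{-3}+1},\]
which gives (C).

For $n=5$, put $E_\pm=X_{\pm1}+1+CX_{\mp1}$. Eliminating $X_{-4}$ and $X_{-3}$ by the recurrence turns $X_1X_2P_{-5}$ into
\[E_+E_-+X_{-2}(X_1+1)E_-+X_2(X_{-1}+1)E_++CX_{-2}X_2(X_{-1}+X_1+1).\]
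This is invariant under $X_j\leftrightarrow X_{-j}$, and $P$ is its own reflection. So it also equals $X_{-1}X_{-2}P_0$, and (C) holds.

\section{Conserved quantities and linearization}

A linear recurrence with coefficients in $K$ gives $\deg x_m=O(m)$. So (ii)$\Rightarrow$(i) in Theorem \ref{main}. It remains to linearize the primitive members of families (2)--(7). In each of them $P=\alpha x_ax_b+\ell+\gamma$ with $\alpha=\pm1$.

\begin{lem}\label{slack}
For $u\in\Z^n$, the nonnegative integers $s_m=d_m+d_{m+n}-d_{m+a}-d_{m+b}$ vanish for all large $m$.
\end{lem}

\begin{proof}
Let $a=1$, and put $\Delta_m=d_{m+1}-d_m$. Then $\Delta_{m+n-1}=\Delta_m+s_m$. So $\Delta_m$ is bounded below for $m\ge0$, and $d_{m+n-1}-d_m$ is nondecreasing with increments $s_m$. If infinitely many $s_m$ were nonzero, then $d_m\to\infty$ and $d_{m+i}\le d_{m+n-1}+O(1)$ for $i<n$. The quadratic term would then attain the maximum in \eqref{trop} for all large $m$, a contradiction.

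This covers (5), (6) and (7). For the other families, note that \eqref{trop} depends only on the support of $P$. With all signs positive and $A=1$, families (2) and (3) are linearizable by \cite{FM,FH}, and family (4) by \cite{HP}. Hence $d_m\le O(m)$. The sequence $s$ is the second difference of
\[(1+\dots+T^{a-1})(1+\dots+T^{b-1})d,\]
so $\sum_{m\ge0}s_m<\infty$.
\end{proof}

We now adapt Pisot's argument with Hankel determinants \cite{Pi}. Let $\mathcal O\subset\R^n$ be the set of $u$ for which there is $\eta>0$ such that, for large $m$, the quadratic term in \eqref{trop} exceeds all other terms by at least $\eta m$.

The set $\mathcal O$ is open and dense. Indeed, $u\mapsto(d_m,\dots,d_{m+n-1})$ is a homeomorphism for each $m$. Solutions of $(T^a-1)(T^b-1)d=0$ grow at most linearly, which gives openness. For rational $u$, Lemma \ref{slack} applies, and adding $\varepsilon m$ to the tail of $d$ gives a nearby point of $\mathcal O$. We can therefore choose $u$ with $u,-u\in\mathcal O$.

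Work in the completion of $K$ for $|\cdot|_u$. For large $m$ we have
\[x_mx_{m+n}=\alpha x_{m+a}x_{m+b}(1+\varepsilon_m),\qquad|\varepsilon_m|_u\le e^{-\eta m}.\]
Thus $x_m=y_m(1+\phi_m)$, where
\[1+\phi_m=\prod_{s,t\ge0}(1+\varepsilon_{m+sa+tb}),\qquad y_my_{m+n}=\alpha y_{m+a}y_{m+b}.\]
Since $\alpha=\pm1$, the sequence $y$ is geometric along each progression modulo $2ab$.

Call a sequence \emph{$R$-recurrent} if it is a linear recurrent sequence plus $O(e^{-Rm})$. Trivially $\phi$ is $\eta$-recurrent. Each term of $\varepsilon$ is a linear recurrent sequence of size $O(e^{-\eta m})$, multiplied by a ratio of shifts of $1+\phi$. So if $\phi$ is $R$-recurrent, then truncating power series shows that $\varepsilon$ and $\log(1+\varepsilon)$ are $(R+\eta)$-recurrent. Summation over $s$ and $t$ preserves this property, and so $\phi$ is $(R+\eta)$-recurrent too.

It follows that $x$ is $1$-recurrent. Thus $\Pi(T)x=O(e^{-m})$ for some monic polynomial $\Pi$, of degree $k_0$ say. Also $|x_m|_u=O(e^{Cm})$ for some $C$. Apply $\Pi$ to the columns of
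\[H_k(m)=\det(x_{m+i+j})_{0\le i,j<k}.\]
This gives $|H_k(m)|_u=O(e^{(Ck_0-k+k_0)m})$, which tends to zero if $k$ is large. The same holds for $-u$.

By Section \ref{laur}, $H_k(m)$ lies in $R_0$. A nonzero $G\in R_0$ satisfies $|G|_u|G|_{-u}\ge1$. Therefore $H_k(m)=0$ for large $m$, and hence for all $m$, by applying $\sigma$.

Take the least $k$ with this property. Then $H_{k-1}(m)\ne0$ for all $m$. The kernels of the Hankel matrices of size $k$ at times $m$ and $m+1$ are lines cut out by the same $k-1$ rows, so they coincide. This common kernel is a linear recurrence for $(x_m)$, and its coefficients are conserved quantities. This proves (iv)$\Rightarrow$(ii) and completes the proof of Theorem \ref{main}.

\end{document}
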